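# The matched projection: an optimal similarity and a nonexpansive deformation retraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian, Xu and Fu showed that every idempotent $Q$ can be written as $W^{-1}m(Q)W$, where $m(Q)$ is its matched projection and $\|I-W\|<1$. In particular, $Q$ is homotopic to $m(Q)$. We find the least possible value of $\|I-W\|$ and a canonical $W$ attaining it. We then prove that $m(Q)$, this $W$, and every stage of the resulting homotopy are 1-Lipschitz functions of $Q$. This holds in every $C^*$-algebra and for every unitarily invariant norm, with no bound on $\|Q\|$. The statement for $m(Q)$ settles a problem of Tian, Xu and Fu. The statement for the homotopy comes from a sharp inequality for polar decompositions of arbitrary invertible operators.

## 1. Introduction

A *projection* is a self-adjoint idempotent. A projection $P$ and an idempotent $Q$ form a *quasi-projection pair* if $Q^*=(2P-I)Q(2P-I)$; see [TXF, Theorem 2.5].

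The main theorem of Tian, Xu and Fu [TXF, Theorem 3.1] concerns an adjointable idempotent $Q$ on a Hilbert $C^*$-module. It constructs a projection $m(Q)$, the *matched projection*, and an invertible $W$ such that $(m(Q),Q)$ is a quasi-projection pair and
$$Q=W^{-1}m(Q)W,\qquad \|I-W\|<1 .$$
Conjugating $m(Q)$ by $I+t(W-I)$ then gives a homotopy from $m(Q)$ to $Q$.

### 1.1. Previously known results

**The similarity.** For $b=\|Q\|>1$, the computation in the proof of [TXF, Theorem 3.1] gives
$$\|I-W\|^2=\frac{2b^2-1}{2b(b+1)}>\frac14 .$$
A second similarity $V$, in [TXF, Lemma 4.16], has $\|I-V\|=\|Q-m(Q)\|$. This is unbounded as $b\to\infty$.

**Dependence on $Q$.** Problem 4.1 of [TXF] asks for which idempotents $Q,R$ one has
$$\|m(Q)-m(R)\|\le\|Q-R\|. \tag{1}$$
There (1) is proved when $Q$ or $R$ is a projection (Theorem 4.6), and for a special family with $\|Q-R\|\geq1$ (Theorem 4.8). For $1\le\|Q\|<3$, their Lemma 4.5 gives (1) with an extra factor $2/(3-\|Q\|)$.

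**Later work.** The matched projection is a nearest projection to $Q$ in the operator norm ([ZTX]; see also [An, §5]). For matrices it is the unique nearest projection in the Frobenius norm [TXF2]. Andruchow [An] showed that $2m(Q)-I$ is the unitary polar factor of $2Q-I$. Thus $m$ is the retraction studied by Corach, Porta and Recht [CPR].

**Related estimates.** Li [Li] proved that the unitary polar factors $U,V$ of invertible matrices $A,B$ satisfy
$$|||U-V|||\le \frac{2\,|||A-B|||}{\|A^{-1}\|^{-1}+\|B^{-1}\|^{-1}} \tag{2}$$
for every unitarily invariant norm.

The range projection of an idempotent is 1-Lipschitz in the operator norm ([Ko]; see also [WY, §4.1]), and hence so is the straight-line homotopy to it. This fails in every Schatten $p$-norm with $p<\infty$; see Section 6.

### 1.2. New results

We work in a unital $C^*$-algebra $\mathcal A$, for example the adjointable operators on a Hilbert $C^*$-module. The symbol $|||\cdot|||$ denotes either the norm of $\mathcal A$ or, when $\mathcal A=B(\mathcal H)$, any symmetric norm in the sense of Section 2.1. Symmetric norms include the Schatten norms, the Ky Fan norms and all unitarily invariant norms on matrices.

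For an idempotent $Q$ and $0\le t\le 1$, define
$$K_Q=\big(|2Q-I|-I\big)\big(|2Q-I|+I\big)^{-1},\qquad W(Q)=I+K_Q,$$
$$Q_t=(I+tK_Q)^{-1}\,m(Q)\,(I+tK_Q).$$
Also put
$$k(Q)=\sqrt{\frac{\|Q\|-1}{\|Q\|+1}}\quad (Q\ne0),\qquad k(0)=0 .$$

**Theorem 1.** *Let $Q,R\in\mathcal A$ be idempotents.*

**(a)** *We have $Q=W(Q)^{-1}m(Q)W(Q)$, and each $(m(Q),Q_t)$ is a quasi-projection pair. The map $(t,Q)\mapsto Q_t$ is a strong deformation retraction of the idempotents onto the projections, with $Q_1=Q$ and $Q_0=m(Q)$. It commutes with $Q\mapsto Q^*$, with $Q\mapsto I-Q$, and with unital $*$-homomorphisms.*

**(b) The similarity is optimal.** *We have*
$$\|I-W(Q)\|=k(Q)=\min\{\|I-V\| : V\text{ invertible},\ VQV^{-1}\text{ a projection}\}.$$
*Moreover, $W(Q)$ is the only invertible $V\in C^*(I,Q)$ such that $VQV^{-1}$ is a projection and $\|I-\pi(V)\|=k(\pi(Q))$ for every irreducible representation $\pi$ of $C^*(I,Q)$.*

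**(c) The homotopy is shortest.** *The path $t\mapsto Q_t$ has length $\|Q-m(Q)\|$. No path from a projection to $Q$ is shorter.*

**(d) The homotopy is nonexpansive.** *For $0\le s\le t\le1$,*
$$|||m(Q)-m(R)|||\le|||Q_s-R_s|||\le|||Q_t-R_t|||\le|||Q-R||| .$$

**(e) The similarity is nonexpansive.**
$$|||W(Q)-W(R)|||\le|||Q-R||| .$$

*The constant 1 in (d) and (e) is best possible for each symmetric norm, already in $M_2(\mathbb C)$.*

In particular, (1) always holds. Part (d) is a special case of the following analogue of the Schwarz lemma. Let $\mathbb D$ be the open unit disc.

**Theorem 2.** *Let $\varphi:\mathbb D\to\mathbb D$ be holomorphic, odd, and real on $(-1,1)$. Put*
$$Q_\varphi=(I+\varphi(K_Q))^{-1}\,m(Q)\,(I+\varphi(K_Q)).$$
*Then $|||Q_\varphi-R_\varphi|||\le|||Q-R|||$ for all idempotents $Q,R$.*

Theorem 2 follows from an inequality for arbitrary invertible operators. Call $h$ *positive-real* if it is a holomorphic self-map of the open right half-plane and is real on $(0,\infty)$.

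**Theorem 3.** *Let $A=U|A|$ and $B=V|B|$ be the polar decompositions of distinct invertible elements. Suppose that $\alpha=|||A-B|||$ and $\beta=|||A^{-1}-B^{-1}|||$ are finite. Then every positive-real function $h$ satisfies*
$$|||\,Uh(|A|)-Vh(|B|)\,|||\le\sqrt{\alpha\beta}\;h\big(\sqrt{\alpha/\beta}\,\big).$$
*Equality holds when $|A|=|B|$ is a scalar. In particular, for $-1\le t\le1$,*
$$|||\,U|A|^t-V|B|^t\,|||\le|||A-B|||^{\frac{1+t}2}\,|||A^{-1}-B^{-1}|||^{\frac{1-t}2}. \tag{3}$$

The main contributions are Theorem 1(b), (d), (e) and Theorems 2 and 3, which to my knowledge are new. Parts (a) and (c) are easy consequences of the polar description of $m(Q)$. The operator $W(Q)$ is the inverse of the operator that [TXF, Lemma 4.16] attaches to $Q^*$.

For matrices, two endpoint cases can also be deduced from (2) by a substitution. Inequality (1) follows by applying (2) to $Q+Q^*-I$ and $R+R^*-I$. The case $t=0$ of (3) follows by applying (2) to $A/r+rA^{*-1}$ and $B/r+rB^{*-1}$, with $r=\sqrt{\alpha/\beta}$. These substitutions control only the unitary factor, so they do not give the estimates for the homotopy or the similarity.

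## 2. Preliminaries

All our constructions use only the continuous functional calculus, so they commute with unital $*$-homomorphisms. By passing to a faithful representation, we may assume that $\mathcal A\subseteq B(\mathcal H)$.

### 2.1. Norms

For $Z\in B(\mathcal H)$, let $s_j(Z)=\inf\{\|Z-F\|:\operatorname{rank}F<j\}$. A *symmetric norm* is
$$|||Z|||=\sup_n\Phi\big(s_1(Z),\dots,s_n(Z),0,\dots\big)\in[0,\infty],$$
where $\Phi$ is a symmetric gauge function on finitely supported sequences.

The Ky Fan norm $\|Z\|_{(n)}=s_1(Z)+\dots+s_n(Z)$ is a norm on $B(\mathcal H)$ equivalent to the operator norm. It is invariant under adjoints and satisfies $\|AZB\|_{(n)}\le\|A\|\,\|Z\|_{(n)}\|B\|$. We write $\|\cdot\|_1$ for the trace norm. We use four standard facts; see [Bh, Chapters IV and IX] and [FK].

**(N1) Fan dominance.** Let $p,q\ge0$. If $\|Z\|_{(n)}\le p\|Z_1\|_{(n)}+q\|Z_2\|_{(n)}$ for all $n$, then $|||Z|||\le p|||Z_1|||+q|||Z_2|||$ for every symmetric norm.

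**(N2)** $\|Z\|_{(n)}=\inf\{\|Z_1\|_1+n\|Z_2\|:Z=Z_1+Z_2\}$.

**(N3)** The self-adjoint operator $\widehat Z=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix}$ satisfies $\|\widehat Z\|_{(2n)}=2\|Z\|_{(n)}$.

**(N4) The Heinz inequality** [He, Ki]. If $F,G$ are positive and invertible and $0\le\mu\le1$, then
$$\|F^\mu ZG^\mu\|_{(n)}\le\|Z\|_{(n)}^{1-\mu}\,\|FZG\|_{(n)}^{\mu}.$$
This is the three lines theorem applied to $z\mapsto F^zZG^z$.

### 2.2. Polar coordinates for idempotents

The following description goes back to [CPR]. Let $S=2Q-I$, so that $S^{-1}=S$. Write $S=JX$ with $J$ unitary and $X=|S|$. Then
$$S=S^{-1}=J^*(JX^{-1}J^*).$$
Uniqueness of the polar decomposition gives $J=J^*$ and $JXJ=X^{-1}$. Hence
$$S=JX=X^{-1}J,\qquad S^*=XJ=JX^{-1}. \tag{4}$$

By [An],
$$m(Q)=\tfrac12(I+J).$$
On Hilbert $C^*$-modules this also follows from the identity $(2m(Q)-I)(2Q-I)=|Q|+|I-Q|$, which appears in the proof of [TXF, Lemma 4.14].

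Put $c(z)=(1+z)/(1-z)$. The operator $K=K_Q$ is self-adjoint, $\|K\|<1$, and $X=c(K)$. The relation $JXJ=X^{-1}$ becomes $JK=-KJ$. Therefore
$$S=Jc(K)=(I+K)^{-1}J(I+K). \tag{5}$$
We call $(J,K)$ the *coordinates* of $Q$.

Conversely, let $J$ be a self-adjoint unitary and let $K=K^*$ anticommute with $J$, with $\|K\|<1$. Then (5) defines an involution with polar factors $J$ and $c(K)$. So every such pair is the coordinate pair of exactly one idempotent.

The spectrum of $K$ is symmetric about $0$, and $K^2$ commutes with $J$. We shall also use
$$C=\tfrac12(X+X^{-1})=(I+K^2)(I-K^2)^{-1}\ge I, \tag{6}$$
which commutes with both $J$ and $K$.

**Lemma 4.** *We have $\|K\|=k(Q)$ and $\|S\|=c(k(Q))$.*

*Proof.* The case $Q=0$ is trivial, so assume $P=m(Q)\ne0$. Since $K$ anticommutes with $J$, it is off-diagonal with respect to $P$. As $K$ is also self-adjoint, this gives $PKP=0$ and $\|K^2P\|=\|K\|^2$.

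It follows that $U_\pm=(I\pm K)(I+K^2)^{-1/2}P$ satisfy $U_\pm^*U_\pm=P$. By (5),
$$Q=(I-K^2)^{-1}(I-K)P(I+K)=U_-CU_+^* .$$
Thus
$$\|Q\|=\|CP\|=\frac{1+\|K\|^2}{1-\|K\|^2},$$
which is the first claim. The second follows from (5), because $\|K\|$ lies in the spectrum of $K$. ∎

## 3. Proof of Theorem 1(a)–(c)

Write $k=k(Q)$.

**(a)** By (5), $Q=W(Q)^{-1}m(Q)W(Q)$ and $Q_t$ has coordinates $(J,tK)$. In particular, $2Q_t-I=Jc(tK)$. Hence $JQ_tJ=Q_t^*$, so $(m(Q),Q_t)$ is a quasi-projection pair.

The map $(t,Q)\mapsto Q_t$ is continuous by continuity of the functional calculus. If $Q$ is a projection, then $K=0$ and $Q_t=Q$ for all $t$. Finally, $Q^*$ has coordinates $(J,-K)$ and $I-Q$ has coordinates $(-J,K)$. This gives the stated symmetries.

**(b)** Lemma 4 gives $\|I-W(Q)\|=k<1$. Suppose that $VQV^{-1}$ is a projection and $d=\|I-V\|<1$. Then $VSV^{-1}$ is unitary, so
$$c(k)=\|S\|\le\|V\|\,\|V^{-1}\|\le\frac{1+d}{1-d}=c(d).$$
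Hence $d\ge k$, which proves the formula for the minimum. Since $\pi(W(Q))=W(\pi(Q))$, the operator $W(Q)$ attains the minimum in every representation.

For uniqueness, let $V$ be as in the statement. It suffices to show that $\pi(V)=\pi(W(Q))$ for each irreducible $\pi$. Fix $\pi$ and omit it from the notation.

The algebra $C^*(I,Q)$ is generated by $J$ and $K$, so $K^2$ is central. Therefore $K^2=k^2I$, where now $k=k(\pi(Q))=\|I-V\|$. If $k=0$, then $V=I=I+K$.

If $k>0$, the representation space is the orthogonal sum of $\ker(K-kI)$ and $\ker(K+kI)=J\ker(K-kI)$. Let $\xi\in\ker(K-kI)$ be a unit vector. Then $S\xi=c(k)J\xi$. Since $VSV^{-1}$ is unitary,
$$1+k\ge\|V\xi\|=\|VS\xi\|=c(k)\|VJ\xi\|\ge c(k)(1-k)=1+k .$$
So $\|V\xi\|=1+k$ and $\|VJ\xi\|=1-k$.

We also have $\|V\xi-\xi\|\le k$ and $\|VJ\xi-J\xi\|\le k$. The equality case of the triangle inequality in Hilbert space now forces $V\xi=(1+k)\xi$ and $VJ\xi=(1-k)J\xi$. Thus $V=I+K$.

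**(c)** For $0\le s\le t\le1$,
$$Q_t-Q_s=(t-s)JK(I-sK)^{-1}(I-tK)^{-1}.$$
The norm is attained at the spectral value $k$ of $K$, so
$$\|Q_t-Q_s\|=\frac1{1-tk}-\frac1{1-sk}.$$
These distances add along any partition of $[0,1]$. The length of the path is therefore $\|Q_1-Q_0\|=k/(1-k)$.

For any projection $P'$, we have
$$2\|Q-P'\|=\|S-(2P'-I)\|\ge\|S\|-1=\frac{2k}{1-k}.$$
So no path from a projection to $Q$ is shorter. ∎

## 4. Proofs of Theorem 3, Theorem 2 and Theorem 1(d)

For $0\le\mu\le1$ and real $x\neq0$, put
$$h_\mu(x)=\frac{x}{\mu x^2+1-\mu}.$$
The first lemma is a form of the classical Herglotz representation.

**Lemma 5.** *If $h$ is positive-real and $h(1)=1$, there is a probability measure $\rho$ on $[0,1]$ such that $h(x)=\int h_\mu(x)\,d\rho(\mu)$ for all $x>0$.*

*Proof.* The function $\operatorname{Re}(h\circ c)$ is positive and harmonic on $\mathbb D$, with value $1$ at $0$. It is therefore the Poisson integral of a probability measure on the circle.

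At the real point $z=(x-1)/(x+1)$, this function equals $h(x)$, and the Poisson kernel is
$$\frac{1-z^2}{1-2z\cos\theta+z^2}=\frac{2x}{(1-\cos\theta)x^2+1+\cos\theta}=h_\mu(x),\qquad \mu=\sin^2\frac\theta2 .$$
Take $\rho$ to be the image of the measure under $\theta\mapsto\mu$. ∎

**Lemma 6.** *Let $D_1,D_2$ be invertible self-adjoint operators and let $N$ be a Ky Fan norm. Then*
$$N\big(h_\mu(D_1)-h_\mu(D_2)\big)\le N(D_1-D_2)^{1-\mu}\,N(D_1^{-1}-D_2^{-1})^{\mu}.$$

*Proof.* The case $\mu=0$ is trivial. For $\mu>0$, put
$$g(x)=\big(\sqrt\mu\,x-i\sqrt{1-\mu}\,\big)^{-1}.$$
Then $\operatorname{Re}g=\sqrt\mu\,h_\mu$. The resolvent identity gives
$$g(D_1)-g(D_2)=\sqrt\mu\;g(D_1)(D_2-D_1)g(D_2).$$
Taking real parts, where $\operatorname{Re}Z=(Z+Z^*)/2$, we obtain
$$h_\mu(D_1)-h_\mu(D_2)=\operatorname{Re}\big[g(D_1)(D_2-D_1)g(D_2)\big].$$

By the weighted arithmetic–geometric mean inequality,
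$$|g(x)|^{-2}=\mu x^2+1-\mu\ge|x|^{2\mu}.$$
So $g(D_j)=G_j|D_j|^{-\mu}=|D_j|^{-\mu}G_j$ with $\|G_j\|\le1$. Using (N4),
$$\begin{aligned}
N\big(h_\mu(D_1)-h_\mu(D_2)\big)&\le N\big(|D_1|^{-\mu}(D_2-D_1)|D_2|^{-\mu}\big)\\
&\le N(D_2-D_1)^{1-\mu}\,N\big(|D_1|^{-1}(D_2-D_1)|D_2|^{-1}\big)^{\mu}.
\end{aligned}$$

Multiply the last operator on the left by the unitary $\operatorname{sgn}D_1$ and on the right by the unitary $\operatorname{sgn}D_2$. This preserves its norm and turns it into $D_1^{-1}(D_2-D_1)D_2^{-1}=D_1^{-1}-D_2^{-1}$. ∎

**Proof of Theorem 3.** Write $A_h=Uh(|A|)$ and $B_h=Vh(|B|)$. In the notation of (N3), $\widehat A^{\,2}=AA^*\oplus A^*A$. Therefore
$$h_\mu(\widehat A)=\widehat{A_{h_\mu}},\qquad (\widehat A)^{-1}=\widehat{(A^{-1})^*}.$$

Apply Lemma 6 to $\widehat A$ and $\widehat B$ with $N=\|\cdot\|_{(2n)}$. By (N3) and the arithmetic–geometric mean inequality,
$$\|A_{h_\mu}-B_{h_\mu}\|_{(n)}\le(1-\mu)\|A-B\|_{(n)}+\mu\|A^{-1}-B^{-1}\|_{(n)} .$$

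Suppose first that $h(1)=1$, and take $\rho$ from Lemma 5. The map $\mu\mapsto A_{h_\mu}$ is norm-continuous and $A_h=\int A_{h_\mu}\,d\rho$, and likewise for $B$. The number $p=\int\mu\,d\rho\in[0,1]$ does not depend on $n$. Integrating and using (N1), we get
$$|||A_h-B_h|||\le(1-p)\,|||A-B|||+p\,|||A^{-1}-B^{-1}||| . \tag{7}$$

For general $h$, let $r=\sqrt{\alpha/\beta}$. Apply (7) to the operators $A/r$, $B/r$ and the function $z\mapsto h(rz)/h(r)$. The left side becomes $|||A_h-B_h|||/h(r)$. The two norms on the right become $\alpha/r$ and $r\beta$, and both equal $\sqrt{\alpha\beta}$. This proves the inequality.

If $|A|=|B|=rI$, both sides equal $h(r)\,|||U-V|||$. Taking $h(z)=z^t$ gives (3). ∎

**Proof of Theorem 2.** We may assume $0<|||Q-R|||<\infty$. Put $S=2Q-I$ and $T=2R-I$.

The function $h=c\circ\varphi\circ c^{-1}$ is positive-real, and $h(1)=1$ because $\varphi(0)=0$. Since $\varphi$ is real and odd, $\varphi(K)$ is self-adjoint and anticommutes with $J$. Its norm is less than $1$. So by (5),
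$$2Q_\varphi-I=Jc(\varphi(K))=Jh(|S|)=S_h .$$
In the same way, $2R_\varphi-I=T_h$.

Since $S^{-1}=S$ and $T^{-1}=T$, Theorem 3 applies with $\alpha=\beta=2|||Q-R|||$. It gives $|||S_h-T_h|||\le2|||Q-R|||$, as required. ∎

**Proof of Theorem 1(d).** Theorem 2 with $\varphi(z)=uz$ shows that $Q\mapsto Q_u$ is nonexpansive for $0\le u\le1$. Since $Q_t$ has coordinates $(J,tK)$, we have $(Q_t)_u=Q_{tu}$. Hence
$$|||Q_{tu}-R_{tu}|||\le|||Q_t-R_t||| .$$
So $t\mapsto|||Q_t-R_t|||$ is nondecreasing on $[0,1]$, which is (d). Equality holds throughout when $Q$ and $R$ are projections, so the constant 1 is best possible. ∎

## 5. Proof of Theorem 1(e)

Attach the index 1 to the operators $S,J,X,K,C$ of $Q$, and the index 2 to those of $R$. We prove the slightly stronger estimate
$$|||K_1-K_2|||\le\gamma\,|||Q-R|||,\qquad \gamma=\|I-K_1^2\|^{1/2}\,\|I-K_2^2\|^{1/2}\le1. \tag{8}$$
We will write $E=K_1-K_2$ as $\Psi(Q-R)$ for a real-linear map $\Psi$. We then bound $\Psi$ in the operator norm and in the trace norm, and interpolate.

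### Step 1. A Sylvester equation

Put $\Delta=S_1-S_2=2(Q-R)$ and $\delta(Z)=J_1Z-ZJ_2$. We claim that
$$4(C_1E+EC_2)=(I+K_1)\,\delta(\Delta)\,(I-K_2)-(I-K_1)\,\delta(\Delta^*)\,(I+K_2). \tag{9}$$

Let $x$ be left multiplication by $X_1$ and let $y$ be right multiplication by $X_2$. These are commuting operators on $B(\mathcal H)$, and $x$, $y$, $1+x$, $1+y$ are invertible. Put $w=J_1J_2\in B(\mathcal H)$. By (4),
$$\begin{aligned}
J_1\Delta&=xI-yw, & \Delta J_2&=x^{-1}w-y^{-1}I,\\
J_1\Delta^*&=x^{-1}I-y^{-1}w, & \Delta^*J_2&=xw-yI .
\end{aligned}$$
Therefore
$$\delta(\Delta)=(1+xy)(y^{-1}I-x^{-1}w),\qquad \delta(\Delta^*)=(1+xy)(x^{-1}I-y^{-1}w).$$

We have $I+K_j=2X_j(I+X_j)^{-1}$ and $I-K_j=2(I+X_j)^{-1}$. So the right side of (9) equals
$$\frac{4}{(1+x)(1+y)}\big(x\,\delta(\Delta)-y\,\delta(\Delta^*)\big)=\frac{4(1+xy)(x^2-y^2)}{xy(1+x)(1+y)}\,I,$$
because the terms containing $w$ cancel.

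On the other hand, the definition of $K_j$ and (6) give
$$E=\frac{2(x-y)}{(1+x)(1+y)}\,I,\qquad C_1E+EC_2=\frac{(x+y)(1+xy)}{2xy}\,E .$$
Comparing the two results proves (9).

### Step 2. An integral formula

Since $C_j\ge I$, integrating the derivative of $e^{-\tau C_1}Ee^{-\tau C_2}$ gives
$$E=\int_0^\infty e^{-\tau C_1}(C_1E+EC_2)e^{-\tau C_2}\,d\tau .$$
Define
$$a_j^\pm=a_j^\pm(\tau)=e^{-\tau C_j}(I\pm K_j),\qquad \Gamma_\pm(Z)=\int_0^\infty a_1^\pm\,\delta(Z)\,a_2^\mp\,d\tau,$$
$$\Psi(Z)=\tfrac12\big(\Gamma_+(Z)-\Gamma_-(Z^*)\big).$$
The map $\Psi$ is real-linear on $B(\mathcal H)$. By (9) and $\Delta=2(Q-R)$,
$$E=\Psi(Q-R).$$

The operators $a_j^\pm$ are self-adjoint and satisfy $J_ja_j^\pm=a_j^\mp J_j$. By (6),
$$\int_0^\infty\big((a_j^+)^2+(a_j^-)^2\big)\,d\tau=(I+K_j^2)\,C_j^{-1}=I-K_j^2 . \tag{10}$$

Let $\{i,j\}=\{1,2\}$, let $\varepsilon,\sigma$ be signs, and let $Y,Y'\in B(\mathcal H)$. Then
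$$\Big\|\int_0^\infty\big(a_i^{\varepsilon}\,Y\,a_j^{\sigma}+a_i^{-\varepsilon}\,Y'\,a_j^{-\sigma}\big)\,d\tau\Big\|\le\gamma\max\{\|Y\|,\|Y'\|\}. \tag{11}$$
To see this, take unit vectors $\xi,\eta$. The corresponding matrix coefficient of the integral has modulus at most
$$\max\{\|Y\|,\|Y'\|\}\int_0^\infty\big(\|a_i^{\varepsilon}\eta\|\,\|a_j^{\sigma}\xi\|+\|a_i^{-\varepsilon}\eta\|\,\|a_j^{-\sigma}\xi\|\big)\,d\tau .$$
By the Cauchy–Schwarz inequality and (10), the last integral is at most $\gamma$.

### Step 3. The operator norm

Apply (11) with $(i,j)=(1,2)$, $(\varepsilon,\sigma)=(+,-)$, $Y=\frac12\delta(Z)$ and $Y'=-\frac12\delta(Z^*)$. Both $Y$ and $Y'$ have norm at most $\|Z\|$, so
$$\|\Psi(Z)\|\le\gamma\|Z\| .$$

### Step 4. The trace norm

Let $Z$ be of trace class. The integrals defining $\Gamma_\pm(Z)$ then converge in the trace norm. For bounded $Y$, cyclicity of the trace and the relation $J_ja_j^\pm=a_j^\mp J_j$ give
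$$\operatorname{tr}\big(Y\,\Gamma_\pm(Z)\big)=\operatorname{tr}\Big(Z\int_0^\infty\big(a_2^\mp\,(YJ_1)\,a_1^\mp-a_2^\pm\,(J_2Y)\,a_1^\pm\big)\,d\tau\Big).$$
By (11), the integral on the right has norm at most $\gamma\|Y\|$. By duality, $\|\Gamma_\pm(Z)\|_1\le\gamma\|Z\|_1$. Hence
$$\|\Psi(Z)\|_1\le\gamma\|Z\|_1 .$$

### Step 5. Conclusion and sharpness

Since $\Psi$ is additive, Steps 3 and 4 together with (N2) give $\|\Psi(Z)\|_{(n)}\le\gamma\|Z\|_{(n)}$ for all $Z$ and $n$. Taking $Z=Q-R$ and using (N1) proves (8), and hence (e).

For sharpness, let $Q\in M_2(\mathbb C)$ have coordinates
$$J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad K=\begin{pmatrix}0&k\\k&0\end{pmatrix},\qquad 0<k<1,$$
and take $R=Q^*$. Then
$$W(Q)-W(R)=2K,\qquad Q-R=\frac{2JK}{1-k^2},\qquad \gamma=1-k^2 .$$
So (8) is an equality for every symmetric norm, and $\gamma\to1$ as $k\to0$. This completes the proof of Theorem 1. ∎

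## 6. Consequences and a comparison

**Corollary 7 (commutators).** *If $Q$ is an idempotent, $Z=Z^*$ and $0\le t\le 1$, then*
$$|||[Z,m(Q)]|||\le|||[Z,Q_t]|||\le|||[Z,Q]|||,\qquad |||[Z,W(Q)]|||\le|||[Z,Q]||| .$$

*Proof.* Apply Theorem 1(d) and (e), in each Ky Fan norm, to $R=e^{i\varepsilon Z}Qe^{-i\varepsilon Z}$. All the constructions commute with unitary conjugation. Divide by $\varepsilon>0$, let $\varepsilon\to0$, and use (N1). ∎

**Corollary 8 (classical groups).** *Let $M$ be unitary, and let $G$ be the group of invertible $A$ with $A^*MA=M$. The maps $U|A|\mapsto U|A|^t$, for $0\le t\le1$, form a deformation retraction of $G$ onto its unitary subgroup. Each of them is nonexpansive for $|||\cdot|||$.*

This covers $U(p,q)$ and, by restriction to real matrices, $O(p,q)$ and $Sp(2n,\mathbb R)$. The retraction itself is classical; the new assertion is that it is nonexpansive.

*Proof.* Membership of $A=U|A|$ in $G$ means $U|A|^{-1}=MAM^*$. By uniqueness of the polar decomposition, this is equivalent to $MUM^*=U$ and $M|A|M^*=|A|^{-1}$. These conditions persist when $|A|$ is replaced by $|A|^t$, so the maps preserve $G$.

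For $A,B\in G$ we have $A^{-1}-B^{-1}=M^*(A-B)^*M$. Thus $\alpha=\beta$, and (3) gives the result. ∎

**Comparison with the range projection.** The classical retraction onto the range projection does not satisfy Theorem 1(d) for all symmetric norms. Take
$$Q=\begin{pmatrix}1&0\\ \varepsilon&0\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\varepsilon>0 .$$
Then $Q-R$ has singular values $\varepsilon$ and $0$. The difference of the two range projections has both singular values equal to $\varepsilon/\sqrt{1+\varepsilon^2}$. Letting $\varepsilon\to0$ shows that the Lipschitz constant of the range projection in the Schatten $p$-norm is at least $2^{1/p}$. By Theorem 1, the Lipschitz constant of the matched projection is exactly 1.
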